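\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,tcolorbox}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{fact}[lemma]{Fact}
\newtcolorbox{result}{colback=white,arc=1mm,boxrule=0.25mm}
\newcommand{\zo}{\{0,1\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Hard}{\mathsf{Hard}}

\title{Explicit evasive sets without oracles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set is evasive if every efficient sampler is essentially confined to a short list of its elements. Blanc, Koch, Lange, Strassle, and Tan conjectured that there are large evasive sets with polynomial-size membership circuits. They used such sets to separate samplable PAC learning from standard PAC learning, and proved the conjecture relative to a random oracle.

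We derive the conjecture from an ordinary circuit lower bound. It suffices that some function on $\ell$-bit inputs is one-way against circuits of size $2^{\alpha\ell}$ for a constant $\alpha>1/2$. The threshold $1/2$ is exact for relativizing proofs. For every $\alpha>0$ we still obtain a relaxed form of the conjecture, which is enough for the application to learning.

The method has two further consequences. Sets for which memorization is the optimal sampling strategy exist if and only if a near-maximum circuit lower bound holds. And a worst-case bound of that strength for discrete logarithms gives keyless multi-collision-resistant hash functions, the primitive behind three-message zero knowledge.
\end{abstract}

\section{Introduction}

A PAC learner~\cite{Val84} has to cope with every distribution over examples. A samplable PAC learner~\cite{BFKL93} only has to cope with those that small circuits generate. Blanc, Koch, Lange, Strassle, and Tan~\cite{BKLST25} traced the gap between the two models to a basic question: can a set be easy to recognize, and yet out of reach of every efficient sampler?

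\paragraph{Evasive sets.} A \emph{size-$s$ distribution} is the output of a size-$s$ circuit on a uniform input. A distribution \emph{$(\eps,k)$-misses} $H$ if, after at most $k$ points are deleted from $H$, the rest has mass less than $\eps$. Otherwise it \emph{$(\eps,k)$-hits} $H$.

\begin{conjecture}[Explicit evasive sets~\cite{BKLST25}]\label{conj}
There are sets $H_n\subseteq\zo^n$ and a constant $c$ such that:
\begin{enumerate}
\item Explicit: $H_n$ has a membership circuit of size $\poly(n)$.
\item Large: $|H_n|=n^{\omega(1)}$.
\item Evasive: For every constant $C$, all large $n$, and all $n\le s\le n^C$, every size-$s$ distribution $(1/s,s^c)$-misses $H_n$.
\end{enumerate}
\end{conjecture}

The difficulty is the order of quantifiers. The sampler is chosen after $H_n$ and is larger than its membership circuit, so it may contain any secret key used to build the set. It also chooses which elements to produce, so a reduction cannot hand it a challenge. The evidence for Conjecture~\ref{conj} in~\cite{BKLST25} is that it holds relative to a random oracle.

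\subsection{This work}

We obtain evasive sets from hardness in the usual sense, where a circuit is given an instance and must solve it. A \emph{search problem} is a circuit $V(y,w)$, and its \emph{solutions} are the pairs it accepts. We call $y$ an instance and $w$ a witness. A circuit $F$ \emph{solves} $y$ if $V(y,F(y))=1$. Otherwise $F$ \emph{fails on} every solution with instance $y$.

\begin{definition}[Hard search problems]
Let $m\ge\ell$. A search problem is \emph{$(\ell,m,S)$-hard} if it has size at most $m$, it has at most $2^\ell$ solutions, and every size-$S$ circuit fails on at least $2^\ell/m$ of them. We write $\Hard(\alpha)$ for the hypothesis that $(\ell,2^{o(\ell)},2^{\alpha\ell-o(\ell)})$-hard problems exist for all large $\ell$.
\end{definition}

Two kinds of assumption imply it. First, $\Hard(\alpha)$ holds if some function $f$ on $\ell$-bit inputs is one-way, even weakly, against size $2^{\alpha\ell}$: let $V$ test whether $f(w)=y$. For random-like functions the best known attack with preprocessing has exponent $2/3$~\cite{Hel80,FN99,NS26}. Second, $\Hard(1)$ holds if some language in $\mathsf{UP}$ has \emph{worst-case} circuit complexity $2^{\ell-o(\ell)}$ at all large lengths $\ell$, because a circuit with few failures can be patched.\footnote{The size of $V$ and the length of a witness may be arbitrary polynomials in $\ell$. The recently announced subexponential algorithms for $k$-SAT (see~\cite{ILT26}) therefore do not refute these hypotheses.}

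\paragraph{The conjecture.} Our main result is the following.

\begin{result}
\begin{theorem}\label{thm:main}
If $\Hard(\alpha)$ holds for some $\alpha>1/2$, then Conjecture~\ref{conj} is true, with $|H_n|=2^{n^{\Omega(1)}}$.
\end{theorem}
\end{result}

In particular, the uniform distribution on the satisfying assignments of some polynomial-size circuit is then at distance $1-o(1)$ from every samplable distribution. This rules out a possibility raised in~\cite{BKLST25}, that small uniform generators always exist and are only hard to find.

\paragraph{The threshold.} The constant $1/2$ cannot be lowered by a relativizing argument.

\begin{result}
\begin{theorem}\label{thm:oracle}
There is an oracle relative to which $\Hard(1/2)$ holds and Conjecture~\ref{conj} is false.
\end{theorem}
\end{result}

\paragraph{Below the threshold.} Smaller exponents still give a relaxed form of the conjecture. In an \emph{evasive relation} (Definition~\ref{def:rel}) the sampler must output an instance together with a witness, and we count only how many distinct instances it reaches.

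\begin{result}
\begin{theorem}[See Theorem~\ref{thm:relformal} for the formal version]\label{thm:rel}
If there are one-way functions with security $2^{\Omega(\ell)}$, then evasive relations exist for infinitely many input lengths.
\end{theorem}
\end{result}

The proof needs only that total search problems are exponentially hard on average. This is also necessary, up to the difference between all lengths and infinitely many. Evasive relations can replace evasive sets in the separation of samplable PAC from standard PAC (Corollary~\ref{cor:learn}).

\subsection{Extensions}

\paragraph{Optimal parameters and online learning.} It was suggested in~\cite{BKLST25} that memorizing about $s/n$ elements might be the best that a size-$s$ sampler can do. We determine when this is so.

\begin{theorem}\label{thm:opt}
The following are equivalent.
\begin{enumerate}
\item[(i)] $\Hard(1)$.
\item[(ii)] Conjecture~\ref{conj} holds for every constant $c>1$.
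\item[(iii)] There are explicit sets $H_n$ of size $2^{n^{\Omega(1)}}$ such that every program that prints $K$ distinct elements of $H_n$ in $\poly(n)$ time has length at least $K\cdot n^{1-o(1)}$.
\end{enumerate}
They imply both Conjecture~\ref{conj} and its online analogue from~\cite{BKLST25} with $c=1$.
\end{theorem}

\paragraph{Keyless hashing.} Any fixed hash function has collisions that an adversary can memorize. It is \emph{multi-collision resistant}~\cite{BKP18} if no adversary can find many more colliding inputs than its advice could store. In our terms, all of its fibers must be evasive at once.

\begin{theorem}[See Theorem~\ref{thm:hashformal} for the formal version]\label{thm:hash}
Suppose that the discrete logarithms of some explicit sequence of $2^\ell$ group elements require circuits of size $2^{\ell-o(\ell)}$ in the worst case. Then there are keyless multi-collision-resistant hash functions, with any polynomial compression, computable by polynomial-size circuits.
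\end{theorem}

Together with subexponential LWE, such functions give three-message zero-knowledge arguments for $\mathsf{NP}$~\cite{BKP18,Kiy22}. Our hash functions are nonuniform, so the honest parties in the resulting protocols are nonuniform too.

\section{Technical overview}

\subsection{Samplers compress look-up tables}

A problem with $2^\ell$ solutions can be solved by a table of about that size. Cut the table into blocks of $N$ solutions by hashing the instance. Each block is an explicit set. Suppose that each block had a tiny sampler whose outputs covered most of it. We could then store the samplers in place of the blocks, and answer a query by running the relevant sampler about $N$ times. This circuit has size about
\[ 2^\ell/N+N, \]
which is about $2^{\ell/2}$ for the best $N$. So if the problem is harder than that, some block cannot be covered. The reduction never asks the sampler for a particular element.

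A set that cannot be covered may still have a large easy part. We therefore pass to a sparse pseudorandom family of tuples from the block, chosen so that every tuple contains elements that are not yet covered. A sampler for many tuples makes progress, and we repeat with a new family. The process must get stuck, and the family at which it does is evasive for samplers of one size. Expanders then combine the families for all sizes into a single set.

\subsection{Tables of samplers}

For Theorem~\ref{thm:rel} we apply the idea to its own output. The statement that a sampler covers a noticeable part of a block has a certificate much shorter than the block: seeds that reach enough of some fixed test points. Finding a sampler for a given block is thus another search problem, with $N$ times fewer instances, and its table can be compressed in turn. With $N=2^{\ell/d}$, the table disappears after $d$ rounds and we are left with a circuit of size $2^{O(\ell/d)}$. A block may have many samplers, which is why this argument counts instances and ignores witnesses.

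\subsection{Collisions compress tables of logarithms}

Our hash functions output a product of elements from one block of the sequence. A multi-collision gives many linear equations in their logarithms, and storing the adversary is cheaper than storing that many field elements. The main step is to show that, whatever equations are already known, some hash function with a short description forces the next ones to be new (Lemma~\ref{lem:conv}).

\section{Related work}

\paragraph{Incompressible problems and keyless hashing.} Bitansky and Lin~\cite{BL18} assume efficiently recognizable sets from which an adversary cannot produce many more elements than its advice. Conjecture~\ref{conj} is a close relative of that assumption, and it also follows from keyless multi-collision resistance~\cite{BKP18} by taking a large fiber. Both assumptions directly postulate that many outputs of the adversary's choosing are hard to find. We know of no earlier derivation of either one from the hardness of solving a given instance.

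\paragraph{Hard-to-sample functions.} Work on extractors for samplable sources~\cite{TV00,OS26,BCGSZ26} and on hard-to-sample functions~\cite{SS24} starts from the hardness of $\mathsf{E}$, usually against nondeterministic circuits. Those constructions take more time than the samplers they defeat, whereas Conjecture~\ref{conj} asks for one polynomial-size circuit that defeats samplers of every polynomial size. The use of expanding graphs or list-recoverable codes to make an adversary touch many instances is familiar from this literature and from~\cite{BKP18}.

\paragraph{Other techniques.} Preprocessing beats brute force in function inversion~\cite{Hel80,FN99}, and iterated compression appears in Korten's work on range avoidance~\cite{Kor21}. Our certificate for a sampler is a simple nonuniform set lower bound protocol~\cite{GS86}. Lemma~\ref{lem:owf} combines standard ideas from~\cite{IL90,FF93,HNY17}. The oracle lower bound uses the multi-instance method (see~\cite{CGLQ20}). Hashing by multiplying group elements follows~\cite{BM97}.

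\section{Discussion and future work}

All of our assumptions are exponential. This is unavoidable, since Conjecture~\ref{conj} itself implies $\Hard(\alpha)$ for some $\alpha>0$ (Proposition~\ref{prop:converse}). The conjecture therefore lies between two circuit lower bounds that differ only in the constant in the exponent.

We leave three questions open. Can the relations of Theorem~\ref{thm:rel} be replaced by sets? Can the constructions be made uniform? Conjecture~\ref{conj} asks only for circuits, and our proofs do not say which block is the hard one. Finally, does keyless hashing follow from a lower bound without algebraic structure?

\section{Preliminaries}

\paragraph{Conventions.} Circuits have fan-in two, and their size counts inputs, outputs, and gates. A size-$s$ circuit has a description of $O(s\log s)$ bits, from which it can be evaluated in time $\poly(s)$. A table of $t$ bits has a look-up circuit of size $O(t)$. A \emph{program} is a nonempty input to a fixed multitape universal machine with logarithmic overhead. It prints a list of strings, and we say that it prints $K$ elements of a set if the list includes at least $K$ distinct ones. A computation of $T$ steps has a circuit of size $O(T\log T)$~\cite{PF79}. Increasing $m$ or decreasing $S$ preserves $(\ell,m,S)$-hardness.

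\paragraph{Limited independence.} There are $t$-wise independent functions from $a$ bits to $b$ bits with descriptions of $O(t(a+b))$ bits and evaluation time $\poly(t,a,b)$. To \emph{subsample} a set at rate $2^{-b}$ is to keep the points that such a function maps to $0^b$.

\begin{fact}[\cite{BR94}]\label{fact:tail}
Let $t\ge4$ be even, and let $X$ be a sum of $t$-wise independent indicators with $\mathbb{E}X=\mu$. Then $\Pr[|X-\mu|\ge \Delta]\le 8\big((t\mu+t^2)/\Delta^2\big)^{t/2}$.
\end{fact}

For a map $\Gamma$ on $\zo^r\times[D]$ and $Z\subseteq\zo^r$, write $\Gamma(Z)$ for the image of $Z\times[D]$.

\begin{fact}[Expanders and dispersers~\cite{GUV09}]\label{fact:guv}
The following maps are computable in time $\poly(r)$, with $D\ge2$ a power of two.
\begin{enumerate}
\item[(a)] For constant $\eta>0$ and $2\le K_0\le2^r$, a map $\Gamma:\zo^r\times[D]\to[M]$ with $D=O((r\log K_0)^{1+1/\eta})$ and $M\le D^2K_0^{1+\eta}$, such that $|\Gamma(Z)|\ge D|Z|/2$ whenever $|Z|\le K_0$.
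\item[(b)] For $k\le r/2$, a map $\Gamma:\zo^r\times[D]\to\zo^k$ with $D=\poly(r)$, such that $|\Gamma(Z)|>2^{k-1}$ whenever $|Z|\ge2^{2k}$.
\end{enumerate}
\end{fact}

The next proposition is a variant of the pairwise independence argument in~\cite{BKLST25}.

\begin{proposition}[From samplers to programs]\label{prop:print}
Suppose that a size-$s$ distribution $(\eps,2K)$-hits $H$, and let $Q=\lceil2K/\eps\rceil$. Then a program of length $O(s\log s+\log Q)$ prints $K$ elements of $H$ in time $Q\cdot\poly(s,\log Q)$.
\end{proposition}

\begin{proof}
Run the generator on $Q$ pairwise independent seeds. By the second moment method, a point of mass $p$ appears with probability at least
\begin{equation}\label{eq:second}
\frac{Qp}{1+Qp}\ge\frac{\min\{1,Qp\}}{2}.
\end{equation}
Either more than $2K$ points of $H$ have $Qp\ge1$, or the other points of $H$ have total mass at least $\eps$. In both cases at least $K$ points of $H$ appear in expectation. Fix seeds that achieve this.
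\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

An \emph{indexed set} $P$ consists of pairs $(i,x)$ of a common length, with index $i\in[M]$. It is \emph{$L$-balanced} if, for some $\mu>0$, every index occurs between $\mu$ and $(1+1/L)\mu$ times. In the first two lemmas, $m$ is sufficiently large and the positive integers $N,L,M$ satisfy
\begin{equation}\label{eq:params}
N\le2^m,\qquad L\ge m^4,\qquad M\le N/L^5.
\end{equation}

\subsection{Evading samplers of one size}

\begin{lemma}[Tuples that force progress]\label{lem:tuples}
Let $B$ be a set of strings of a common length at most $m$, with a membership circuit of size $\poly(m)$ and $|B|\le8mN$. Let $W\subseteq B$ have $|W|\ge N/(4m)$. There is an $L$-balanced $P\subseteq[M]\times B^L$, with a membership circuit of size $\poly(L)$, such that any $K$ elements of $P$ have at least $KL/m^4$ distinct members of $W$ among their coordinates.
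\end{lemma}

\begin{proof}
Let $t=4m$. Subsample $[M]\times B^L$ $t$-wise independently, at a rate for which each index is expected to occur $\mu\in[L^3,2L^3)$ times. Each of the following holds with probability $1-o(1)$.

\emph{$P$ is $L$-balanced.} Apply Fact~\ref{fact:tail} with $\Delta=\mu/(3L)$. Since $(t\mu+t^2)/\Delta^2\le18t/L\le1/4$, a given index occurs $(1\pm\frac1{3L})\mu$ times except with probability $8\cdot2^{-t}$. There are at most $2^m$ indices.

\emph{Each $x\in B$ occurs in at most $13m$ elements of $P$.} The expected number is at most $ML\mu/|B|\le8m/L\le1$. By Fact~\ref{fact:tail} with $\Delta=3t$, it exceeds $13m$ with probability at most $8\cdot2^{-t}$. There are at most $2^m$ choices of $x$.

\emph{Each element of $P$ contains at least $L/(128m^2)$ distinct members of $W$.} Reveal a uniform tuple one coordinate at a time. As $|W|\ge2L$, each coordinate is a new member of $W$ with conditional probability at least $|W|/(2|B|)\ge1/(64m^2)$. By a Chernoff bound, the fraction of tuples with too few members is at most $e^{-L/(512m^2)}$. Their expected number in $P$ is at most $M\mu\, e^{-m^2/512}\le2^me^{-m^2/512}$.

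By the last two properties, $K$ elements contain at least $KL/(128m^2\cdot13m)\ge KL/m^4$ distinct members of $W$.
\end{proof}

\begin{lemma}[Compression]\label{lem:compress}
There is an absolute constant $b$ for which the following holds. Suppose that an $(\ell,m,S)$-hard problem exists, that $N\le2^\ell$ is a power of two, and that $a>0$ and $\tau\ge1$ satisfy
\begin{equation}\label{eq:cost}
m^b\left(\frac{2^\ell}{N}+\frac{2^\ell a}{L}+N\tau\right)\le S.
\end{equation}
Then there is an $L$-balanced set $P$ with index set $[M]$, elements of at most $(L+1)m$ bits, and a membership circuit of size $\poly(L)$, such that for every $K\ge1$, no program of length at most $aK$ and running time at most $\tau K$ prints $K$ elements of $P$.
\end{lemma}

\begin{proof}
Suppose not. We build a small circuit for the hard problem $V$.

\emph{Blocks.} Call an instance heavy if it has more than $N$ witnesses, and light otherwise. There are at most $2^\ell/N$ heavy instances, and we store each with one witness. Choose a pairwise independent $g$ from instances to $2^\ell/N$ values, and let the block $B_u$ consist of the solutions $(y,w)$ with $g(y)=u$. For light $y$ we have $\mathbb{E}|B_{g(y)}|\le2N$. By Markov's inequality, we can fix $g$ so that at most $2^\ell/(4m)$ solutions with light instances lie in blocks larger than $8mN$. We ignore those blocks.

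\emph{Compressing a block.} For each remaining block $B$, start with $W=B$. While $|W|\ge N/(4m)$, take the set $P$ that Lemma~\ref{lem:tuples} gives for $B$ and $W$. By assumption, for some $K\ge1$, a program of length at most $aK$ prints $K$ elements of $P$ in time $\tau K$. Record this program, and delete from $W$ all coordinates of these elements.

Each round deletes at least $KL/m^4$ members of $W$, so the values of $K$ sum to at most $8m^5N/L$. The record for the block therefore has length $O(1+am^5N/L)$, and its programs run for at most $8mN\tau$ steps in total.

\emph{The circuit.} On input $y$, first consult the list of heavy instances. Then look up the record for $g(y)$, run its programs, and search the printed coordinates for a pair $(y,w)$ that $V$ accepts. The list and the table need $O(m2^\ell/N+m^52^\ell a/L)$ gates. The remaining computation takes $\poly(m)\cdot(aN/L+N\tau)$ steps. Converting it to a circuit costs a further factor of $O(m)$, because a full table shows that $S=O(m2^\ell)$. By~\eqref{eq:cost}, the total size is at most $S$ when $b$ is large enough.

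The circuit fails only on light solutions in ignored blocks and on members of the final sets $W$. These number at most
\[ \frac{2^\ell}{4m}+\frac{2^\ell}{N}\cdot\frac{N}{4m}<\frac{2^\ell}{m}, \]
which contradicts hardness.
\end{proof}

\subsection{Evading samplers of all sizes}

\begin{lemma}[Gluing]\label{lem:glue}
Let $P_1,\dots,P_J$ be $L$-balanced with index sets $[M_j]$. Let $\Gamma_j:\zo^r\times[D_j]\to[M_j]$, where $r$ is large and $\sum_jD_j\le L$. There is a set $H$ of at least $2^{r/4}$ tuples
\[ \big(z,(p_{j,e})_{j\in[J],e\in[D_j]}\big),\qquad p_{j,e}\in P_j\text{ of index }\Gamma_j(z,e), \]
no two of which share $z$. Its membership circuit has size polynomial in $r$, $L$, and the circuit sizes of the $P_j$ and $\Gamma_j$.
\end{lemma}

\begin{proof}
Since $(1+1/L)^L<3$, there is a $Q\ge1$ such that every $z$ extends to between $Q$ and $3Q$ tuples of this form. Subsample the tuples pairwise independently at a rate $p$ with $2^{-2r/3}\le pQ<2^{1-2r/3}$. At least $2^{r/3}$ survive in expectation, so at least $2^{r/4}$ survive with probability $1-o(1)$, by Chebyshev's inequality. The expected number of surviving pairs that share $z$ is at most $2^r(3pQ)^2=o(1)$.
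\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $0<\gamma<\alpha-1/2$. For all large $\ell$ there is an $(\ell,m(\ell),2^{(1/2+\gamma)\ell})$-hard problem with $m(\ell)=2^{o(\ell)}$. Let $A$ be a large constant and $\beta>0$ a small one, both depending only on $\gamma$. Given $n$, set
\[ m=\lfloor n^{1/10}\rfloor,\qquad L=\lfloor n^{1/2}\rfloor,\qquad r=\lfloor n^\beta\rfloor. \]
Call an integer $k$ a \emph{scale} if $A\log n\le k\le\log^2n$ and $m(2k)\le m$. For each scale put
\[ \ell=2k,\quad N=2^k,\quad K=\lceil N^{1-\gamma/2}\rceil,\quad a=N^{\gamma-1},\quad\tau=N^\gamma. \]

Let $\Gamma_k$ be the expander of Fact~\ref{fact:guv}(a) with $K_0=K$ and $\eta=\gamma/4$. Its degree is at most $n^{1/10}$ by the choice of $\beta$. Also $M\le4n^{1/5}N^{1-\gamma/4}\le N/L^5$ by the choice of $A$, so~\eqref{eq:params} holds. The left side of~\eqref{eq:cost} is at most $3m^bN^{1+\gamma}\le N^{1+2\gamma}=2^{(1/2+\gamma)\ell}$. Lemma~\ref{lem:compress} thus gives a set $P_k$.

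Glue the $P_k$ along the $\Gamma_k$, over all scales. The resulting tuples have length at most $n^{0.7+o(1)}$, and we pad them with zeros to get $H_n\subseteq\zo^n$. This set is explicit and has size $2^{n^{\Omega(1)}}$.

Let $c=A+1$, and suppose that a size-$s$ distribution $(1/s,s^c)$-hits $H_n$, where $n\le s\le n^C$. For large $n$ the integer $k=\lceil A\log s\rceil$ is a scale, because $m(2k)=n^{o(1)}$. At this scale $2K\le s^c$. By Proposition~\ref{prop:print}, a program of length $O(s\log s)$ prints $K$ elements of $H_n$ in time $Ks^{O(1)}$, where the exponent is absolute.

These elements have $K$ distinct values of $z$, which have at least $K$ neighbors under $\Gamma_k$. Cutting each printed string into its components therefore prints $K$ elements of $P_k$, within the same asymptotic bounds. But $aK\ge s^{A\gamma/2}$ and $\tau\ge s^{A\gamma}$. For large $A$ this contradicts the choice of $P_k$.
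\end{proof}

The proof relativizes. The only programs it needs evaluate a small generator on a list of seeds, and each evaluation can be given its own universal oracle subcircuit.

\section{Proof of Theorem~\ref{thm:oracle}}

\paragraph{The oracle.} For every $\ell$ and $y\in\zo^\ell$, choose a uniform $w(y)\in\zo^{5\ell}$. The oracle $\mathsf{Ver}(y,w)$ tests whether $w=w(y)$. The size of an oracle circuit includes the wires of its oracle gates.

Fix large \emph{levels} $t_1<t_2<\cdots$ with $t_{j+1}>2^{t_j}$. At level $t$, every oracle circuit $C(z,w)$ of size at most $t$ has a $t^2$-bit name and an independent uniform key $\kappa_C\in\zo^{t^2}$. For each $\rho\in\zo^{3t}$ independently, $\mathsf{Sam}(C,\kappa_C,\rho)$ is a uniform instance $z$ among those that have a witness, together with its first witness. The answer is $\bot$ if the key is wrong or $C$ has no solution. A circuit of size $t$ cannot query level $t$, so this is well defined.

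\paragraph{The conjecture fails.} By Chernoff and union bounds, the following holds almost surely at all large levels: for every $C$, each instance with a witness is returned for at least half its expected share of the values $\rho$.

Let $H_n$ be large and have membership circuits of size $n^a$, which we view as search problems with empty witnesses. For each level $t$, take $n=\lfloor t^{1/a}\rfloor$. Hardwiring the key gives a distribution of size $O(t^2)\le n^{3a}$ that $(1/4,|H_n|/2)$-hits $H_n$. So $H_n$ is not evasive for any $c$. The same sampler shows that evasive relations cannot exist at all large lengths.

\paragraph{$\mathsf{Ver}$ is hard.} Fix $0<\alpha<1/2$ and a large $\ell$. Let
\[ S=\lfloor2^{\alpha\ell}\rfloor,\qquad u=S\ell^2,\qquad R=uS\le2^{(1-\eps)\ell}, \]
where $\eps>0$ is a constant. There are at most $2^{u/2}$ oracle circuits of size $S$. Fix one, $F$. We show that $F$ solves a $2^{-\eps\ell/6}$ fraction of $\zo^\ell$ with probability at most $2^{1-u}$.

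Fix the witnesses at other lengths and the levels $t\le\ell$, all of which are independent of $w$ on $\zo^\ell$. At most one further level $t>\ell$ is within reach of $F$. If there is none, take $\mathcal C=\emptyset$ below.

\emph{Few keys are found.} The keys at level $t$ are independent of the samples and of $w$. Running $F$ on all inputs makes at most $2^{2\ell}$ queries, and each finds a new key with conditional probability at most $2^{1-t^2}$. So $v$ keys are found with probability at most $(2^{2\ell+1-t^2})^v\le2^{-vt^2/2}$. Except with probability $2^{-u}$, the set $\mathcal C$ of circuits whose keys are found has at most $2u/t^2$ members. There are at most $2^{3u}$ such sets. Moreover, $F$ agrees with the procedure $F_{\mathcal C}$ that answers its level-$t$ queries outside $\mathcal C$ with $\bot$.

\emph{Samples are only advice.} Now fix any such set $\mathcal C$ and the keys. Let $p$ be the fraction of instances that $F_{\mathcal C}$ solves. Then $\mathbb{E}[p^u]$ is the probability that it solves $u$ independent uniform instances. In that experiment, each new pair $(C,\rho)$ queried with the right key yields a fresh sample, and these samples have total length at most $R$.

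The vector that counts the samples taken for each $C\in\mathcal C$ has at most $(R+1)^{|\mathcal C|}\le2^u$ possible values. Fix the value that contributes most to $\mathbb{E}[p^u]$, and draw that many samples in advance. They form a string $\pi$ of fixed length at most $R$, which depends on $w$ but not on the instances. We obtain an algorithm that, given $\pi$ and access to $\mathsf{Ver}$, solves $u$ uniform instances with probability $\theta\ge2^{-u}\,\mathbb{E}[p^u]$.

\emph{The advice is too short.} Run this algorithm on $S$ independent batches with the same $\pi$. By Jensen's inequality it solves all $R$ instances with probability at least $\theta^S$. If we replace $\pi$ by a uniform guess, the probability is at least $2^{-R}\theta^S$.

The resulting algorithm makes at most $2^{2\ell}$ queries, counting its outputs as queries. It succeeds only if at least $R/2$ instances repeat earlier ones, or it finds at least $R/2$ distinct witnesses. Hence
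\[ 2^{-R}\theta^S\le2^R(R/2^\ell)^{R/2}+(2^{2\ell}\cdot2^{1-5\ell})^{R/2}\le2^{-\eps\ell R/3}. \]
Thus $\mathbb{E}[p^u]\le2^{2u-\eps\ell u/3}$, and Markov's inequality gives $\Pr[p\ge2^{-\eps\ell/6}]\le2^{2u-\eps\ell u/6}$. A union bound over $\mathcal C$ proves the claim about $F$.

By a union bound over $F$ and the Borel--Cantelli lemma, $\Hard(\alpha)$ holds almost surely for every rational $\alpha<1/2$. Letting $\alpha$ tend slowly to $1/2$ gives $\Hard(1/2)$. \qed

\section{Evasive relations and the proof of Theorem~\ref{thm:rel}}

A search problem is \emph{total on $k$ bits} if its instances are the strings in $\zo^k$ and each has a witness.

\begin{definition}[Evasive relations]\label{def:rel}
Let $I$ be an infinite set of lengths. Problems $V_n$ for $n\in I$, total on $n$ bits and of size $\poly(n)$, form an \emph{evasive relation} if the following holds for some constant $c$. For every constant $C$, all large $n\in I$, and every size-$s$ distribution over pairs $(z,w)$ with $n\le s\le n^C$, there is a set $Z^*$ of size at most $s^c$ such that
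\[ \Pr[V_n(z,w)=1\text{ and }z\notin Z^*]<1/s. \]
\end{definition}

A one-way function is \emph{exponentially secure} if, for some $\alpha>0$ and all large input lengths $\ell$, circuits of size $2^{\alpha\ell}$ invert it with probability less than $2^{-\alpha\ell}$. Similarly, problems of size $2^{o(\ell)}$ that are total on $\ell$ bits are \emph{exponentially hard} if, for some $\alpha>0$, circuits of size $2^{\alpha\ell}$ solve less than a $2^{-\alpha\ell}$ fraction of their instances.

\begin{theorem}[Formal version of Theorem~\ref{thm:rel}]\label{thm:relformal}
Each statement implies the next.
\begin{enumerate}
\item[(i)] Exponentially secure one-way functions exist.
\item[(ii)] Exponentially hard total problems exist for all large $\ell$.
\item[(iii)] Evasive relations exist on an infinite set of lengths.
\item[(iv)] Exponentially hard total problems exist for infinitely many $\ell$.
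\end{enumerate}
\end{theorem}

\subsection{Making a one-way function total}

\begin{lemma}\label{lem:owf}
Statement (i) implies (ii).
\end{lemma}

\begin{proof}
Let $f$ have input length $\lambda$. For some $0\le j\le\lambda$, the set $Y$ of images whose number of preimages lies in $[2^j,2^{j+1})$ has $|Y|\ge2^{\lambda-j-1}/(\lambda+1)$. Let $X$ be a pairwise independent subsample of $\zo^\lambda$ at rate $2^{-j}$. Independently, let $g$ be a pairwise independent hash of images to $k=\lambda-j+2$ bits.

Call $y\in Y$ good if $y\in f(X)$ and no other member of $f(X)$ has hash $g(y)$. The first condition holds with probability at least $1/2$, by the second moment method. The second fails with probability at most $2^{\lambda-j-k}=1/4$. Fix $X$ and $g$ so that at least a quarter of $Y$ is good. The good images have distinct hashes, which form a set $W\subseteq\zo^k$ of density $\delta\ge1/(32(\lambda+1))$.

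Let $U=g(f(X))$ have density $\theta$. By Hoeffding's inequality and a union bound, there are shifts $a_1,\dots,a_t$ with $t=\poly(\lambda)$ such that, for every $v$, at least $(\theta-\delta/2)t$ of the points $v\oplus a_i$ lie in $U$, and fewer than $(\theta-\delta/2)t$ lie in $U\setminus W$. A witness for $v$ is a list $x_1,\dots,x_t$ in which at least $(\theta-\delta/2)t$ entries satisfy $x_i\in X$ and $g(f(x_i))=v\oplus a_i$. This problem is total, and every witness has such an entry with $v\oplus a_i\in W$.

Suppose $F$ solves a $\rho$ fraction of instances. Then for some $i$, the map $y\mapsto F(g(y)\oplus a_i)_i$ inverts at least $\rho2^k/t$ good images. Each has probability at least $2^{j-\lambda}$, so $f$ is inverted with probability at least $\rho/t$. Finally, pad the instances with ignored bits to length $\ell=\lambda+2$.
\end{proof}

\subsection{The recursion}

Call a total problem on $k$ bits \emph{$s$-samplable} if some size-$s$ distribution satisfies
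\[ \sum_y\min\{p(y),2^{-k}\}\ge1/s, \]
where $p(y)$ is the probability that it outputs a solution with instance $y$.

\begin{lemma}[Shortening instances]\label{lem:shrink}
There is an absolute integer constant $b\ge1$ for which the following holds. Suppose that every total problem on $k$ bits of size at most $m$ is $s$-samplable, where $s\ge m\ge2$. Let $V$ be total on $\ell\ge k$ bits and of size at most $m$. Then there is a total problem $V'$ on $\ell-k$ bits, of size at most $s^b$, such that any size-$S$ circuit solving a $\rho$ fraction of $V'$ yields a circuit of size $S+2^ks^b$ solving a $\rho/(4s)$ fraction of $V$.
\end{lemma}

\begin{proof}
Write the instances of $V$ as $(u,y)$ with $y\in\zo^k$. A circuit $G$ with $k$ inputs \emph{covers $y$ for $u$} if, on some input, it outputs a pair $(y,w)$ with $V((u,y),w)=1$. Fixing $u$ gives a total problem on $k$ bits, which is $s$-samplable. Run its generator on $2^k$ pairwise independent seeds. By~\eqref{eq:second}, some choice of seeds gives a circuit $G$ of size $\poly(s)$ that covers at least a $1/(2s)$ fraction of the $y$.

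There are $2^{\poly(s)}$ pairs $(u,G)$ with $G$ of this size. By Hoeffding's inequality there are test points $y_1,\dots,y_t$, with $t=\poly(s)$, such that for every pair the fraction of test points covered is within $1/(8s)$ of the fraction of all $y$ covered.

A witness for $u$ in $V'$ is a circuit $G$, together with inputs showing that it covers at least $3t/(8s)$ test points for $u$. Then $V'$ is total and has size $\poly(s)$. In every witness, $G$ covers at least a $1/(4s)$ fraction of all $y$. To solve $(u,y)$, obtain $G$ from the circuit for $V'$, evaluate it on all $2^k$ inputs, and look for a solution with instance $y$.
\end{proof}

\begin{lemma}[Unsamplable problems at many sizes]\label{lem:scales}
Assume (ii). There is a constant $c$ such that, for every integer $J$, infinitely many $n$ have the following property. For each $j\in[J]$, some total problem of size at most $n$, on at most $cj\log n$ bits, is not $n^j$-samplable.
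\end{lemma}

\begin{proof}
Suppose not. Then for each $c$ there is a $J(c)$ such that every large $n$ has a $j\in[J(c)]$ for which all these problems are $n^j$-samplable. Let $\alpha$ be the hardness exponent in (ii), and define
\[ d=\lceil2/\alpha\rceil,\qquad c_d=b+d+2,\qquad c_i=b\,c_{i+1}J(c_{i+1})\quad(1\le i<d). \]
Start with a large power of two $n_1$. For $i=1,\dots,d$, let $j_i$ be the value of $j$ for $c_i$ and $n_i$, and put
\[ s_i=n_i^{j_i},\qquad k_i=c_i\log s_i,\qquad n_{i+1}=s_i^b. \]
Then $k_{i+1}=c_{i+1}j_{i+1}b\log s_i\le k_i$. So with $k=k_d$, every total problem on $k$ bits of size at most $n_i$ is $s_i$-samplable, for each $i$.

Take the hard problem on $\ell=dk$ bits. As $\ell=\Theta(\log n_1)$, its size is at most $n_1$. Apply Lemma~\ref{lem:shrink} $d$ times. The final problem has a single instance, which we solve by hardwiring a witness. Unwinding, and using $2^k=s_d^{b+d+2}$, we get a circuit of size
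\[ O(d\,2^ks_d^b)\le2^{2k}\le2^{\alpha\ell} \]
that solves at least a $(4s_d)^{-d}\ge2^{-k}\ge2^{-\alpha\ell}$ fraction of the hard problem. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:relformal}}

\paragraph{(ii) implies (iii).} For each large $J$, choose a length $n\ge2^J$ from Lemma~\ref{lem:scales}, larger than those chosen before. Let $U_1,\dots,U_J$ be its unsamplable problems, on $k_j\le cj\log n$ bits. Let $\Gamma_j:\zo^n\times[D]\to\zo^{k_j}$ be dispersers from Fact~\ref{fact:guv}(b). A witness for $z$ in $V_n$ consists of a $U_j$-witness for $\Gamma_j(z,e)$, for every $j$ and $e$. This problem is total and has size $\poly(n)$.

Consider a size-$s$ distribution with $n\le s\le n^C$. For each $j$ it induces a distribution for $U_j$: draw $(z,w)$ and a uniform $e$, and output $\Gamma_j(z,e)$ with its claimed witness. For an absolute constant $b'$, the induced distribution has size at most $s^{b'}$, and $sD\le s^{b'}$. Let $j$ be least with $n^j\ge s^{b'}$. Then $n^j\le s^{b'+1}$, and $j\le J$ when $J$ is large. Write $k=k_j$. Since $U_j$ is not $n^j$-samplable, the induced distribution satisfies
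\[ \sum_y\min\{p(y),2^{-k}\}<\frac1{sD}. \]

Hence $Y=\{y:p(y)\ge2^{-k}\}$ has size at most $2^{k-1}$, and $\sum_{y\notin Y}p(y)<1/(sD)$. Let $Z^*$ consist of those $z$ whose neighbors under $\Gamma_j$ all lie in $Y$. By the disperser property, $|Z^*|<2^{2k}\le s^{2c(b'+1)}$. A solution with $z\notin Z^*$ induces a solution with $y\notin Y$ with probability at least $1/D$. So such solutions have mass less than $1/s$.

\paragraph{(iii) implies (iv).} Let $c$ be the constant of the evasive relation and $\alpha=1/(2c+2)$. For $n\in I$, restrict $V_n$ to the instances $y0^{n-\ell}$, where $\ell/\log n$ tends to infinity slowly enough that evasiveness applies to $s=\lceil4\cdot2^{\alpha\ell}\rceil$. The restriction is total and has size $2^{o(\ell)}$. Suppose a circuit of size $2^{\alpha\ell}$ solves a $2^{-\alpha\ell}$ fraction of it. Running it on uniform $y$ gives a size-$s$ distribution. Outside any $s^c$ instances, its solutions have mass at least $2^{-\alpha\ell}-s^c2^{-\ell}\ge1/s$, a contradiction. \qed

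\medskip
The learning argument of~\cite{BKLST25} needs only a small change to work with relations.

\begin{corollary}\label{cor:learn}
If exponentially secure one-way functions exist, then some class of polynomial-size circuits is learnable in polynomial time in samplable PAC but not in standard PAC.
\end{corollary}

\begin{proof}
Examples are triples $(V,z,w)$, where $V$ describes a circuit. For $n\in I$ and $f$ in a pseudorandom function family, the concept accepts if $V=V_n$, $V(z,w)=1$, and $f(z)=1$. At other lengths the only concept is zero.

The learner stores $(V,z)$ from each positive example. It accepts $(V,z,w)$ if $(V,z)$ is stored and $V(z,w)=1$, so it has no false positives. After $t$ examples, an instance $z$ whose positive examples have mass $p$ contributes $p(1-p)^t\le1/t$ to the expected error. Under a size-$s$ distribution, the expected error is therefore at most $1/s+s^c/t$. Increase $s$ to at least $6/\eps$, take $t=s^{c+1}$, and apply Markov's inequality.

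For the lower bound, let $z$ be uniform and fix one witness for each $z$. A polynomial-time learner would predict $f$ at a fresh point. Hardwiring the best choice of training and test points, with their witnesses, gives a polynomial-size circuit that distinguishes $f$ from a random function.
\end{proof}

\section{Proof of Theorem~\ref{thm:opt}}

\begin{proposition}[Evasive sets require exponential hardness]\label{prop:converse}
Conjecture~\ref{conj} with constant $c\ge1$ implies $\Hard(1/c)$.
\end{proposition}

\begin{proof}
Fix $A>2c$. For large $\ell$ let $n=\lceil2^{\ell/A}\rceil$, so that $|H_n|>2^\ell$. By Chebyshev's inequality, some pairwise independent subsample $H'$ of $H_n$ has size in $[2^{\ell-3},2^\ell]$. A pairwise independent hash $g$ to $\ell$ bits has at most $|H'|/2$ colliding pairs on $H'$ in expectation. So we can fix one with $|g(H')|\ge2^{\ell-4}$. Let $V(y,w)$ test whether $w\in H'$ and $g(w)=y$.

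Suppose a circuit $F$ of size $s=\lfloor2^{(\ell-6)/c}\rfloor$ fails on fewer than $2^{\ell-5}$ solutions. Then on uniform $y$ it outputs at least $2^{\ell-5}$ distinct elements of $H_n$, each with probability at least $2^{-\ell}$. So it $(2^{-6},s^c)$-hits $H_n$, which is impossible. Thus $V$ is $(\ell,2^{O(\ell/A)},s)$-hard. Now let $A$ grow slowly with $\ell$.
\end{proof}

\paragraph{(ii) implies (i).} Apply Proposition~\ref{prop:converse} and let $c$ tend slowly to $1$.

\paragraph{(i) implies (iii).} There are $(\ell,m,2^\ell/m)$-hard problems with $m=2^{o(\ell)}$. Given $n$, choose $\ell=\omega(\log n)$ growing so slowly that $m=n^{o(1)}$. Let $N=\tau=2^{\lfloor\ell/3\rfloor}$, which is superpolynomial in $n$. Take the expander of Fact~\ref{fact:guv}(a) with $r=\lfloor n^{1/10}\rfloor$, $\eta=1$, and $K_0=\lfloor N^{1/4}\rfloor$. It has $D\le n^{1/4}$ and $M\le D^2\sqrt N$. With $b$ as in Lemma~\ref{lem:compress}, set
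\[ L=\left\lfloor\frac{n}{3Dm}\right\rfloor,\qquad a=\frac{L}{2m^{b+1}}. \]
Then~\eqref{eq:params} and~\eqref{eq:cost} hold, and $D\le L$. Take $P$ from Lemma~\ref{lem:compress} and apply Lemma~\ref{lem:glue} with $J=1$. The tuples have length at most $r+D(L+1)m\le n$, and we pad them to get $H_n$.

Suppose a program of length $\zeta$ prints $K\ge1$ elements of $H_n$ in polynomial time. Then $K\le K_0$. By expansion, a program of length $O(\zeta+\log n)$ prints $KD/2$ elements of $P$ in time $\poly(n)\le\tau$. Its length must exceed $aKD/2=Kn^{1-o(1)}$, which gives (iii).

\paragraph{(iii) implies (ii) and the final claim.} By Proposition~\ref{prop:print}, a distribution of size $s=\poly(n)$ that $(1/s,s)$-hits $H_n$ gives a polynomial-time program of length $O(s\log n)$ that prints $\lfloor s/2\rfloor$ elements. This contradicts (iii). So Conjecture~\ref{conj} holds with $c=1$, and hence with every larger $c$.

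With $c=1$, the online conjecture says that a deterministic size-$s$ adversary, playing $s^2$ rounds against a fixed efficient deterministic learner, presents at most $s$ distinct elements of $H_n$. This interaction is also a polynomial-time program of length $O(s\log n)$, so (iii) applies. \qed

\section{Keyless hashing and the proof of Theorem~\ref{thm:hash}}

\begin{theorem}[Formal version of Theorem~\ref{thm:hash}]\label{thm:hashformal}
Let $\ell\le m(\ell)=2^{o(\ell)}$. Suppose that for all large $\ell$ there are
\begin{itemize}
\item a group of prime order $q$ with generator $g$, uniquely encoded elements, and a multiplication circuit of size at most $m$, and
\item a circuit of size at most $m$ that maps each $y\in\zo^\ell$ to a group element $g_y$,
\end{itemize}
such that $y\mapsto\log_gg_y$ has no circuit of size $2^\ell/m$.

Then for every polynomial $r(\lambda)\ge\lambda$ there are polynomial-size circuits $h_\lambda:\zo^r\to\zo^\lambda$ and a bound $T=\lambda^{\omega(1)}$ with the following property. For all large $\lambda$ and all $\zeta\ge1$, a randomized program of length $\zeta$ that is given $h_\lambda$ and runs in time $T$ prints $\lambda\zeta$ distinct inputs with a common hash value with probability less than $1/T$. If $m=\poly(\ell)$, then $T=2^{\lambda^{\Omega(1)}}$.
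\end{theorem}

One candidate is the group of squares modulo a safe prime of $\ell^{10}$ bits, with $g_y=(y+1)^2$. For it we know of no circuit substantially smaller than a table of the logarithms of the squared primes up to $2^\ell$. The case $r=\lambda^2$ of the conclusion is the polynomially compressing, slightly superpolynomially secure notion used for three-message zero knowledge~\cite{BKP18,Kiy22}.

\subsection{A helper lemma: Independence from a few shifts}

\begin{lemma}\label{lem:conv}
Let $v_1,\dots,v_N$ be vectors over $\F_q$ that span dimension at least $\delta N$. Suppose $M\le\delta N/4$ and $M<q$. There are $L=O(\delta^{-1}\log(2M))$ coefficients $\sigma_l\in\F_q$ and shifts $0\le t_l\le N-M$ such that the vectors
\[ \sum_{l=1}^L\sigma_lv_{i+t_l},\qquad i\in[M], \]
are linearly independent.
\end{lemma}

\begin{proof}
For $p\in\F_q^M$ let $\psi_t(p)=\sum_ip_iv_{i+t}$. We want an injective map of the form $\varphi=\sum_l\sigma_l\psi_{t_l}$. Start with $\varphi=0$. It suffices to show that if $\ker\varphi$ has dimension $d>0$, then adding one term lowers this dimension to at most $(1-\delta/2)d$.

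Call $j\in[N]$ \emph{fresh} if $v_j\notin\operatorname{im}\varphi+\operatorname{span}(v_1,\dots,v_{j-1})$. At least $\delta N-M$ positions are fresh. Choose a basis of $\ker\varphi$ whose vectors have distinct last nonzero positions. For any $i\in[M]$ and a uniform shift $t$, the position $i+t$ is fresh with probability at least $(\delta N-2M)/N\ge\delta/2$. So for some $t$, there are $d'\ge\delta d/2$ basis vectors $p^1,\dots,p^{d'}$ whose last positions are shifted to fresh ones. In any nontrivial combination of the $\psi_t(p^a)$, the last $v_j$ with a nonzero coefficient is at a fresh position. These vectors are therefore independent modulo $\operatorname{im}\varphi$.

Let $x^1,\dots,x^{M-d}$ span a complement of $\ker\varphi$. The $M-d+d'$ vectors $(\varphi+\sigma\psi_t)(x^j)$ and $\psi_t(p^a)$ are independent when $\sigma=0$. Some maximal minor of theirs is thus a nonzero polynomial in $\sigma$, of degree at most $M-d<q-1$. Choose $\sigma\ne0$ at which it does not vanish. Since $(\varphi+\sigma\psi_t)(p^a)=\sigma\psi_t(p^a)$, the map $\varphi+\sigma\psi_t$ has rank at least $M-d+d'$.
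\end{proof}

\subsection{Proof of Theorem~\ref{thm:hashformal}}

\paragraph{Parameters.} Let $\ell$ be the largest integer with $m=m(\ell)\le\lambda^{1/10}$. Then $\ell=\omega(\log\lambda)$, and $\ell=\lambda^{\Omega(1)}$ if $m$ is a polynomial. For a small absolute constant $\beta>0$, put
\[ N=2^{\lfloor\beta\ell\rfloor},\qquad T=\lfloor N^{1/8}\rfloor,\qquad\delta=m^{-3}. \]
Let $\Gamma:\zo^r\times[D]\to[M]$ be the expander of Fact~\ref{fact:guv}(a) with $\eta=1$ and $K_0=T$. Then $D=\poly(\lambda)$, and both $D$ and $M$ are at most $\delta N/4$. We have $\log q\le m$. We also have $q>N$, since otherwise a list of the powers of $g$ would compute logarithms in size $N\poly(m)$.

\paragraph{The candidates.} Split the sequence $(g_y)$ into blocks $(g_{u,1},\dots,g_{u,N})$. Let $\omega=(\sigma_l,t_l)_{l\le L}$ be any list of coefficients and shifts of the length in Lemma~\ref{lem:conv}. It takes $O(m^5)$ bits to describe. Define
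\[ h_{u,\omega}(z)=\prod_{e=1}^D\prod_{l=1}^L\big(g_{u,\Gamma(z,e)+t_l}\big)^{\sigma_l}, \]
padded to $\lambda$ bits. Each candidate has size $\poly(\lambda)$. We show that one of them can serve as $h_\lambda$.

Suppose not, and fix a successful attack on each candidate. There are at most $2^\lambda$ candidates, and each attack succeeds with probability at least $1/T$. By a union bound there is a single list of $2\lambda T$ random tapes, of $T$ bits each, such that every attack succeeds on one of them.

\paragraph{Compressing a block.} Fix $u$, and let $x\in\F_q^N$ be the vector of logarithms of its elements. We maintain a subspace $\Lambda\subseteq x^\perp$, initially zero. While $\Lambda$ has codimension at least $\delta N$, apply Lemma~\ref{lem:conv} to the images of the unit vectors $\mathbf e_1,\dots,\mathbf e_N$ in $\F_q^N/\Lambda$. This gives an $\omega$ for which the linear map
\[ \varphi:\F_q^M\to\F_q^N,\qquad\varphi(\mathbf e_i)=\sum_l\sigma_l\mathbf e_{i+t_l}, \]
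is injective modulo $\Lambda$. Writing $\chi(z)=\sum_e\mathbf e_{\Gamma(z,e)}\in\F_q^M$, we have $h_{u,\omega}(z)=g^{\langle\varphi(\chi(z)),x\rangle}$.

The attack on $h_{u,\omega}$ has some length $\zeta$. On a suitable tape it prints a set $Z$ of $K=\lambda\zeta\le T$ colliding inputs. As $D<q$, the support of $\chi(z)$ is exactly the set of neighbors of $z$. For $z\in Z$ these supports have size at most $D$, and together they cover at least $DK/2$ positions. A basis chosen among the $\chi(z)$ covers the same positions, so the $\chi(z)$ have rank at least $K/2$.

The vectors $\varphi(\chi(z)-\chi(z'))$ for $z,z'\in Z$ lie in $x^\perp$. Adding them to $\Lambda$ therefore keeps $\Lambda\subseteq x^\perp$ and raises its dimension by at least $\lambda\zeta/2-1$. We record $\omega$, the attack, and the number of the tape. This takes $O(\zeta+m^5)$ bits, which is at most $\delta$ bits per new dimension because $\lambda\ge m^{10}$.

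When the process stops, we have recorded at most $\delta N$ bits, and $x$ lies in the space $\Lambda^\perp$ of dimension less than $\delta N$. We append its coordinates in the reduced echelon basis of that space. The whole record has $O(\delta mN)=O(N/m^2)$ bits.

\paragraph{The circuit.} On input $y$, look up the record of its block, rerun the attacks on the stored tapes, and recover $x$ by linear algebra. The table has size $O(2^\ell/m^2)$. Everything else, including the list of tapes, has size $N^{O(1)}$ with an absolute exponent, which is at most $2^{\ell/2}$ for small $\beta$. This computes $\log_gg_y$ on every input in size less than $2^\ell/m$, a contradiction. \qed

\begin{thebibliography}{BCGSZ26}\small
\bibitem[BCGSZ26]{BCGSZ26} M. Ball, E. Chattopadhyay, M. Gurumukhani, R. Shaltiel, and Y. Zhao. Multiplicative and additive extractors for low entropy samplable sources under reduced assumptions. arXiv:2611.07829, 2026.
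\bibitem[BFKL93]{BFKL93} A. Blum, M. Furst, M. Kearns, and R. Lipton. Cryptographic primitives based on hard learning problems. CRYPTO 1993.
\bibitem[BKLST25]{BKLST25} G. Blanc, C. Koch, J. Lange, C. Strassle, and L.-Y. Tan. Samplability makes learning easier. arXiv:2512.01276, 2025.
\bibitem[BKP18]{BKP18} N. Bitansky, Y. T. Kalai, and O. Paneth. Multi-collision resistance: A paradigm for keyless hash functions. STOC 2018.
\bibitem[BL18]{BL18} N. Bitansky and H. Lin. One-message zero knowledge and non-malleable commitments. TCC 2018.
\bibitem[BM97]{BM97} M. Bellare and D. Micciancio. A new paradigm for collision-free hashing: Incrementality at reduced cost. EUROCRYPT 1997.
\bibitem[BR94]{BR94} M. Bellare and J. Rompel. Randomness-efficient oblivious sampling. FOCS 1994.
\bibitem[CGLQ20]{CGLQ20} K.-M. Chung, S. Guo, Q. Liu, and L. Qian. Tight quantum time-space tradeoffs for function inversion. FOCS 2020.
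\bibitem[FF93]{FF93} J. Feigenbaum and L. Fortnow. Random-self-reducibility of complete sets. \emph{SIAM J. Comput.}, 1993.
\bibitem[FN99]{FN99} A. Fiat and M. Naor. Rigorous time/space trade-offs for inverting functions. \emph{SIAM J. Comput.}, 1999.
\bibitem[GS86]{GS86} S. Goldwasser and M. Sipser. Private coins versus public coins in interactive proof systems. STOC 1986.
\bibitem[GUV09]{GUV09} V. Guruswami, C. Umans, and S. Vadhan. Unbalanced expanders and randomness extractors from Parvaresh--Vardy codes. \emph{J. ACM}, 2009.
\bibitem[Hel80]{Hel80} M. Hellman. A cryptanalytic time-memory trade-off. \emph{IEEE Trans. Inf. Theory}, 1980.
\bibitem[HNY17]{HNY17} P. Hub\'a\v{c}ek, M. Naor, and E. Yogev. The journey from NP to TFNP hardness. ITCS 2017.
\bibitem[IL90]{IL90} R. Impagliazzo and L. Levin. No better ways to generate hard NP instances than picking uniformly at random. FOCS 1990.
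\bibitem[ILT26]{ILT26} R. Ilango, A. Lombardi, and Y. Tu. Near-optimal one-way functions, direct product hardness and hash functions from iO and NP versus coNP. arXiv:2612.47498, 2026.
\bibitem[Kiy22]{Kiy22} S. Kiyoshima. Public-coin 3-round zero-knowledge from learning with errors and keyless multi-collision-resistant hash. CRYPTO 2022.
\bibitem[Kor21]{Kor21} O. Korten. The hardest explicit construction. FOCS 2021.
\bibitem[NS26]{NS26} M. Naor and M. Sieradzki. Prism tables: Improving time-memory tradeoffs for function inversion. arXiv:2611.41810, 2026.
\bibitem[OS26]{OS26} J. Oh and R. Shaltiel. Extractors for samplable distributions from the two-source extractor recipe. STOC 2026.
\bibitem[PF79]{PF79} N. Pippenger and M. Fischer. Relations among complexity measures. \emph{J. ACM}, 1979.
\bibitem[SS24]{SS24} R. Shaltiel and J. Silbak. Explicit codes for poly-size circuits and functions that are hard to sample on low entropy distributions. STOC 2024.
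\bibitem[TV00]{TV00} L. Trevisan and S. Vadhan. Extracting randomness from samplable distributions. FOCS 2000.
\bibitem[Val84]{Val84} L. Valiant. A theory of the learnable. \emph{Commun. ACM}, 1984.
\end{thebibliography}

\end{document}
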